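\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\trans}{{\mathrm{c}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\lcm}{{\mathrm{lcm}}}
\newcommand{\PP}{{\mathcal{P}}}

\title[A Converse to Littlewood's Identities]{On Signed Multiplicity Free Series:\\
Petrie Symmetric Functions and\\ a Converse to Littlewood's Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E05, 05A17, 30B10}
\keywords{Petrie symmetric functions, Littlewood identities, $S$-function series, signed multiplicity free}

\begin{abstract}
The generating series of the Petrie symmetric functions and the classical products of Littlewood have a property in common: both the series and its reciprocal have all Schur coefficients in $\{-1,0,1\}$. We prove a converse. If a symmetric power series with constant term $1$ and its reciprocal have bounded integer Schur coefficients, then the series is either one of twelve Littlewood products or of the form $\prod_i F(x_i)$. In the second case $F$ is a product of factors $(1-z^n)^{\pm1}$, boundedly many of which have $n$ in any one interval $(x,2x]$. The proof rests on a complete classification of the series for which both expansions grow subexponentially, and of those for which they grow at most like $e^{C\sqrt m}$ in degree $m$. We also give a spanning tree rule for a three-parameter extension of the Petrie symmetric functions, and construct uncountably many signed multiplicity free products.
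\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and background}
Our notation for symmetric functions is that of \cite{Mac}, except that the conjugate of a partition $\lambda$ is written $\lambda^{\trans}$. The symbol $\chi(S)$ stands for $1$ or $0$ according to whether the statement $S$ holds. An \emph{$S$-function series} is a formal sum
\[
\Phi=\sum_{\lambda} a_{\lambda}s_{\lambda},\qquad a_{\lambda}\in\ZZ,\quad a_{\varnothing}=1,
\]
taken over all partitions. These series form a group under multiplication. We call $\Phi$
\begin{itemize}
\item \emph{signed multiplicity free} if $|a_{\lambda}|\le 1$ for all $\lambda$;
\item \emph{bounded} if $|a_{\lambda}|\le C$ for some constant $C$;
\item \emph{moderate} if $|a_{\lambda}|\le e^{C\sqrt{|\lambda|}}$ for some constant $C$;
\item \emph{subexponential} if $|a_{\lambda}|\le e^{o(|\lambda|)}$ as $|\lambda|\to\infty$.
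\end{itemize}
Each of these conditions implies the next.

Throughout, $F=\sum_{n\ge0} f_nz^n$ is a power series with integer coefficients and $f_0=1$, and $f_n=0$ for $n<0$. By the Cauchy and Jacobi--Trudi identities,
\begin{equation} \label{eqn:Pi}
\Pi_F:=\prod_{i\ge1}F(x_i)=\sum_{\lambda}s_{\lambda}(F)\,s_{\lambda},\qquad
s_{\lambda}(F):=\det\big[f_{\lambda_i-i+j}\big]_{i,j=1}^{r},
\end{equation}
for any $r\ge\ell(\lambda)$. The dual Jacobi--Trudi identity gives
\begin{equation} \label{eqn:dual}
s_{\lambda}(1/F)=(-1)^{|\lambda|}s_{\lambda^{\trans}}(F),
\end{equation}
so each of the four conditions passes from $\Pi_F$ to its reciprocal.

For $F=1+z+\cdots+z^{k-1}$, the component of degree $m$ of $\Pi_F$ is the \emph{Petrie symmetric function} $G(k,m)$. The following result is proved in \cite{FM,Grinberg}.

\begin{thm}[Grinberg, Fu--Mei] \label{thm:Petrie}
For every $k\ge1$, the series $\sum_{m\ge0}G(k,m)$ is signed multiplicity free.
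\end{thm}

Cheng--Chou--Eu--Fu--Yao \cite{CCEFY} read off the coefficients from cores and rim hooks, and decided when the property survives multiplication by a power sum. The two problems posed at the end of their paper, on the Pieri rule and on Walker's modular Schur functions \cite{Walker}, have since been solved \cite{JJL,JL1,JL2,WEKS}. Hidaka--Itoh \cite{HI} showed that $\Pi_F$ is also signed multiplicity free when $F$ is a cyclotomic polynomial whose index has at most two odd prime factors. The series $\Pi_F$ for general $F$ are considered in \cite[Section~5]{Grinberg}.

There is an older supply of signed multiplicity free series, which are not of the form $\Pi_F$ \cite{Littlewood}.

\begin{thm}[Littlewood] \label{thm:Littlewood}
The six products
\begin{equation} \label{eqn:six}
\prod_{i<j}(1\pm x_ix_j),\qquad \prod_{i\le j}(1\pm x_ix_j),\qquad \prod_{i}(1\pm x_i)\prod_{i<j}(1-x_ix_j)
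\end{equation}
and their reciprocals are signed multiplicity free.
\end{thm}

For the minus signs see \cite[I.5, Examples 4, 5 and 9]{Mac}. The plus signs follow on replacing $x_i$ by $\sqrt{-1}\,x_i$ or by $-x_i$. We refer to these twelve series as the \emph{Littlewood products}. Mutually inverse pairs of such series govern the branching rules of the classical groups, and many further series have been expanded one family at a time \cite{KWY,LP,YW}. We know of no earlier result that limits the possible pairs.

\subsection{Main results}
We ask which $S$-function series have small coefficients together with their reciprocals. No product formula is assumed. For $\varepsilon,\delta\in\{1,-1\}$, the series
\[
K=\prod_{i<j}(1-\varepsilon x_ix_j)^{-\delta}
\]
is called a \emph{Littlewood kernel}. Every $F$ has a unique factorization
\begin{equation} \label{eqn:Euler}
F=\prod_{n\ge1}(1-z^n)^{-c_n},\qquad c_n\in\ZZ.
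\end{equation}
We say that $F$ is a \emph{finite product} if only finitely many $c_n$ are nonzero, and a \emph{lacunary product} if $\sum_{x<n\le 2x}|c_n|$ is a bounded function of $x$. Our first main result shows that a very weak growth condition already forces a product formula.

\begin{thm} \label{thm:main-1} Let $\Phi$ be an $S$-function series.
\begin{enumerate}
\item[(i)] Both $\Phi$ and $\Phi^{-1}$ are subexponential if and only if $\Phi=\Pi_F$ or $\Phi=K\Pi_F$, where $K$ is a Littlewood kernel and $F$ is holomorphic without zeros in the open unit disc.
\item[(ii)] Both $\Phi$ and $\Phi^{-1}$ are moderate if and only if either $\Phi=\Pi_F$ with $F$ a lacunary product, or $\Phi=K\Pi_F$ with $K$ a Littlewood kernel and $F$ a finite product.
\item[(iii)] Suppose that, for some $d$, the series $\Phi$ is a product of power series with constant term $1$, each involving at most $d$ of the variables. If $\Phi$ is subexponential, then $\Phi=\Pi_F$ or $\Phi=K\Pi_F$ for some $F$ and some Littlewood kernel $K$.
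\end{enumerate}
\end{thm}

By (iii), Littlewood's identities have no analogue for $\prod_{i<j<l}(1-x_ix_jx_l)$, nor for the Petrie-type product $\prod_{i<j}\big(1+x_ix_j+\cdots+(x_ix_j)^{k-1}\big)$ with $k\ge3$. Whichever factor $\Pi_F$ is attached to them, the coefficients grow at least exponentially along some sequence of partitions.

Our second main result is a converse to Theorem \ref{thm:Littlewood}.

\begin{thm} \label{thm:main-2} Let $\Phi$ be an $S$-function series such that $\Phi$ and $\Phi^{-1}$ are bounded. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\Phi$ is one of the twelve Littlewood products.
\item[(ii)] $\Phi=\Pi_F$, where $F$ is a rational function whose zeros and poles in $\CC$ are simple and are roots of unity.
\item[(iii)] $\Phi=\Pi_F$, where $F$ is an infinite lacunary product having the unit circle as a natural boundary.
\end{enumerate}
Conversely, every series in \textup{(i)} or \textup{(ii)} is bounded and has a bounded reciprocal.
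\end{thm}

In particular, apart from Littlewood's six pairs, every mutually inverse pair of signed multiplicity free series has the form $\Pi_F$, $\Pi_{1/F}$, as the Petrie series does. We do not obtain the exact list of these $F$; see Section \ref{sec:remarks}. Our third result shows that the list is uncountable.

Let $a,b,m$ be positive integers with $\gcd(a,b)=1$, and let $r\ge\max\{1,a-1,b-1\}$. Define $v:\ZZ\to\{0,1,\dots,r\}$ as follows. If $0\le i\le r$, then $v(i)=i$. If $i<0$, then $v(i)$ is the element of $\{0,\dots,b-1\}$ congruent to $i$ modulo $b$. If $i>r$, then $v(i)$ is the element of $\{r-a+1,\dots,r\}$ congruent to $i$ modulo $a$. For each $j\ge0$, draw an edge labelled $j$ from $v(j+b-mb)$ to $v(j+b)$.

For $\ell(\lambda)\le r$, let $T_{\lambda}$ be the graph on $\{0,\dots,r\}$ formed by the edges $\lambda_i+r-i$, $1\le i\le r$. If $T_{\lambda}$ is not a tree, put $\sgn(T_{\lambda})=0$. If it is a tree, let $w(i)$ be the endpoint of the edge $\lambda_i+r-i$ farther from the vertex $0$. Then $w$ is a permutation of $\{1,\dots,r\}$, and we put $\sgn(T_{\lambda})=(-1)^{e}\,\sgn(w)$, where $e$ is the number of edges of $T_{\lambda}$ directed towards $0$.

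\begin{thm} \label{thm:main-3} With this notation, we have the following.
\begin{enumerate}
\item[(i)] If
\[
F=\frac{1+z^b+z^{2b}+\cdots+z^{(m-1)b}}{1+z+z^2+\cdots+z^{a-1}},
\]
then $s_{\lambda}(F)=\sgn(T_{\varnothing})\,\sgn(T_{\lambda})$. Hence $\Pi_F$ is signed multiplicity free.
\item[(ii)] Let $n_1<n_2<\cdots$ be positive integers, each dividing the next, and let $g\in1+z\ZZ[z]$ divide $1-z^{n_1}$. If
\[
F=g\cdot\prod_{i\ge1}(1-z^{n_i})^{(-1)^i},
\]
then $\Pi_F$ is bounded, and it is signed multiplicity free whenever $\Pi_g$ is.
\end{enumerate}
\end{thm}

The case $a=b=1$ of (i) gives Theorem \ref{thm:Petrie}. When $m=a$ and $a,b$ are primes, $F$ is the cyclotomic polynomial of index $ab$ treated in \cite{HI}.

\begin{exa} {\rm
Take $g=1$ and $n_i=k^{i-1}$ in (ii), where $k\ge2$. We find that the sum of the monomial symmetric functions $m_{\lambda}$, over all $\lambda$ whose parts have only the digits $0,1,\dots,k-1$ in base $k^2$, is signed multiplicity free. In degrees below $k^2$ this sum agrees with the Petrie series.
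}
\end{exa}

\section{Proof of Theorem \ref{thm:main-1}}

The plan of this section is to treat an $S$-function series as an entire function of the power sums, as in Bargmann's model of Fock space \cite{Bargmann}. Such a function is Gaussian if it has no zeros, an observation that also underlies Hudson's theorem \cite{Hudson}. Integrality then leaves only five choices for the quadratic part. This step is in the spirit of Friedman's theorem on univalent functions with integer coefficients \cite{Friedman}.

\smallskip
Write $\Phi=\sum_{\lambda}a_{\lambda}s_{\lambda}=\sum_{\rho}\phi_{\rho}p_{\rho}$. For $t=e^{-\tau}$ with $\tau>0$, put
\begin{equation} \label{eqn:N}
N(\Phi,t):=\sum_{\lambda}a_{\lambda}^2t^{|\lambda|}=\sum_{\rho}z_{\rho}\phi_{\rho}^2t^{|\rho|}\in[1,\infty].
\end{equation}
The two sums agree because the $s_{\lambda}$ are orthonormal and $\langle p_{\rho},p_{\nu}\rangle=z_{\rho}\chi(\rho=\nu)$. The number of partitions of $m$ is $e^{O(\sqrt m)}$. Therefore $\Phi$ is subexponential if and only if $N(\Phi,t)<\infty$ for all $t<1$, and
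\begin{equation} \label{eqn:moderate}
\Phi \mbox{ is moderate}\quad\Longleftrightarrow\quad \log N(\Phi,t)=O(1/\tau)\ \mbox{ as }\tau\to0.
\end{equation}
For the forward implication in (\ref{eqn:moderate}) use $C\sqrt m\le C^2/(2\tau)+m\tau/2$, and for the reverse one take $\tau=|\lambda|^{-1/2}$.

\begin{lem} \label{lem:Gaussian} Let $\Phi$ be subexponential. Assume that $\Phi^{-1}$ is subexponential, or that $\Phi$ is a product as in Theorem \ref{thm:main-1}\textup{(iii)}. Then
\begin{equation} \label{eqn:quadratic}
\log\Phi=\sum_{n\ge1}\frac{\alpha_n}{n}p_n+\frac12\sum_{a,b\ge1}\frac{B_{ab}}{\sqrt{ab}}\,p_ap_b
\end{equation}
for real numbers $\alpha_n$ and $B_{ab}=B_{ba}$ such that $\sum_{b}B_{ab}^2\le1$ for every $a$.
\end{lem}

\begin{proof}
Fix $r$. For $u\in\CC^r$, substitute $p_n=\sqrt n\,u_n$ for $n\le r$ and $p_n=0$ for $n>r$. By the Cauchy--Schwarz inequality, for every $t<1$,
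\begin{equation} \label{eqn:order-two}
\sum_{\rho}|\phi_{\rho}p_{\rho}|\le N(\Phi,t)^{1/2}\Big(\sum_{\rho}\frac{|p_{\rho}|^2}{z_{\rho}t^{|\rho|}}\Big)^{1/2}=N(\Phi,t)^{1/2}e^{\kappa(u)},
\end{equation}
where $\kappa(u)=\frac12\sum_{n\le r}|u_n|^2t^{-n}$. Thus $\Phi$ specializes to an entire function $f$ on $\CC^r$.

We claim that $f$ has no zeros. If $\Phi^{-1}$ is subexponential, it specializes to an entire function whose product with $f$ is $1$. In the other case $\log\Phi$ involves only the $m_{\lambda}$ with $\ell(\lambda)\le d$, hence only the $p_{\rho}$ with $\ell(\rho)\le d$, and $f$ is the exponential of a polynomial.

So $f=e^q$ for an entire function $q$ with $q(0)=0$, whose Taylor series is the specialization of $\log\Phi$. Let $q_j$ be its homogeneous component of degree $j$ in $u$. For fixed $u$ and all $\xi\in\CC$, the bound (\ref{eqn:order-two}) gives
\[
\mathrm{Re}\sum_{j\ge1}q_j(u)\xi^j\le\tfrac12\log N(\Phi,t)+\kappa(u)|\xi|^2.
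\]
By the Borel--Carath\'eodory inequality, $q_j(u)=0$ for $j\ge3$. Letting $\xi\to\infty$ along a ray on which $q_2(u)\xi^2\ge0$, we also get $|q_2(u)|\le\kappa(u)$.

Since $r$ is arbitrary, (\ref{eqn:quadratic}) holds, with $q_2(u)=\frac12\sum_{a,b\le r}B_{ab}u_au_b$. Now let $t\to1$. The eigenvalues of the real symmetric matrix $[B_{ab}]_{a,b=1}^r$ lie in $[-1,1]$, so each of its rows has length at most $1$.
\end{proof}

For a Littlewood kernel $K$ we have
\begin{equation} \label{eqn:logK}
\log K=\sum_{n\ge1}\frac{\beta_n}{2n}\big(p_n^2-p_{2n}\big),\qquad \beta_n:=\delta\varepsilon^n.
\end{equation}
The next result shows that no other quadratic part is compatible with integer coefficients.

\begin{pro} \label{pro:kernel} Under the hypotheses of Lemma \ref{lem:Gaussian}, we have $\Phi=\Pi_F$ or $\Phi=K\Pi_F$ for a Littlewood kernel $K$, where $F(z)=\Phi(z,0,0,\dots)$.
\end{pro}

\begin{proof}
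Specializing (\ref{eqn:quadratic}) to one and to two variables, we obtain
\[
R(x,y):=\frac{\Phi(x,y,0,\dots)}{F(x)F(y)}=\exp\Big(\sum_{a,b\ge1}\frac{B_{ab}}{\sqrt{ab}}\,x^ay^b\Big).
\]
This series lies in $1+xy\,\ZZ[[x,y]]$, so $R=\prod_{a,b\ge1}(1-x^ay^b)^{-w_{a,b}}$ with $w_{a,b}\in\ZZ$. Taking logarithms gives
\begin{equation} \label{eqn:B}
B_{ab}=\sqrt{ab}\sum_{j\,\mid\,\gcd(a,b)}\frac{w_{a/j,\,b/j}}{j}.
\end{equation}
If all $w_{a,b}$ vanish, then $\log\Phi$ is linear in the power sums and $\Phi=\Pi_F$.

Otherwise choose $w_{a,b}\ne0$ with $a+b$ least. Then $1\ge|B_{ab}|=\sqrt{ab}\,|w_{a,b}|$, so $a=b=1$ and $B_{11}=\pm1$. By (\ref{eqn:B}), each $B_{nn}=\sum_{d\mid n}d\,w_{d,d}$ is an integer, and hence lies in $\{-1,0,1\}$. If $\ell$ is a prime and $\ell^e\mid n$ with $e\ge1$, then every divisor of $n$ not dividing $n/\ell$ is a multiple of $\ell^e$. Hence
\[
B_{nn}\equiv B_{n/\ell,\,n/\ell}\pmod{\ell^e}.
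\]
This congruence is an equality when $\ell^e\ge3$, and for $n=2$ it shows that $B_{22}$ is odd. It follows that $B_{nn}=B_{11}=\pm1$ for all odd $n$, and $B_{nn}=B_{22}=\pm1$ for all even $n$. The rows of $B$ have length at most $1$, so all entries off the diagonal vanish.

Let $K$ be the kernel with $\delta=B_{22}$ and $\varepsilon=B_{11}B_{22}$. By (\ref{eqn:logK}), $\log(\Phi/K)$ is linear in the power sums. Since $K(z,0,0,\dots)=1$, we conclude that $\Phi/K=\Pi_F$.
\end{proof}

With $c_n$ as in (\ref{eqn:Euler}), put $\sigma_n:=\sum_{d\mid n}d\,c_d$, so that $\log F=\sum_n\sigma_nz^n/n$. For $\Phi=K\Pi_F$ we then have
\begin{equation} \label{eqn:alpha}
\log\Phi=\sum_{n\ge1}\Big(\frac{\beta_n}{2n}p_n^2+\frac{\alpha_n}{n}p_n\Big),\qquad
\alpha_n=\begin{cases}\sigma_n & \mbox{if $n$ is odd}\\ \sigma_n-\beta_{n/2} & \mbox{if $n$ is even.}\end{cases}
\end{equation}
The same holds for $\Phi=\Pi_F$ if we set all $\beta_n=0$. Passing to $\Phi^{-1}$ changes the sign of every $\alpha_n$ and $\beta_n$.

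\begin{lem} \label{lem:norm} For $\Phi$ as in \textup{(\ref{eqn:alpha})} and $0<t<1$, we have
\begin{equation} \label{eqn:norm}
\log N(\Phi,t)=\sum_{n\ge1}\Big(\frac12\log\frac{1}{1-\beta_n^2t^{2n}}+\frac{\alpha_n^2t^n}{n(1-\beta_nt^n)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $h(u)=e^{\beta u^2/2+\gamma u}=\sum_jh_ju^j$, with $\beta,\gamma$ real and $|\beta|\le1$, and let $0<s<1$. Write $u=x+\sqrt{-1}\,y$. Integration in polar coordinates gives the first equality below, and the remaining integral is Gaussian:
\begin{align*}
\sum_{j\ge0}j!\,h_j^2s^j&=\frac1{\pi}\iint|h(\sqrt s\,u)|^2e^{-|u|^2}\,dx\,dy\\
&=\frac1{\pi}\iint e^{-(1-\beta s)x^2+2\gamma\sqrt s\,x-(1+\beta s)y^2}\,dx\,dy
=\frac{e^{\gamma^2s/(1-\beta s)}}{\sqrt{1-\beta^2s^2}}.
\end{align*}
If $\rho$ has $j_n$ parts equal to $n$, then $z_{\rho}=\prod_n n^{j_n}j_n!$. So the last sum in (\ref{eqn:N}) is the product over $n$ of these expressions, with $u=p_n/\sqrt n$, $\beta=\beta_n$, $\gamma=\alpha_n/\sqrt n$ and $s=t^n$.
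\end{proof}

\begin{exa} {\rm
For the Petrie series, $\sigma_n=1-k\chi(k\mid n)$, and (\ref{eqn:norm}) gives $N(\Phi,t)=(1-t)^{-1}(1-t^k)^{2-k}$. For $k=4$ the coefficient of $t^8$ is $6$, which is the number of terms of $G(4,8)$ listed in \cite[Example~1.4]{CCEFY}.
}
\end{exa}

It remains to pass from estimates on $\sigma_n$ to estimates on $c_n$. Here integrality is used a second time.

\begin{lem} \label{lem:lacunary} The series $F$ is a lacunary product if and only if $\sum_{n\le x}\sigma_n^2=O(x^2)$. It is a finite product if and only if $\sum_{n}\sigma_n^2/n^2<\infty$.
\end{lem}

\begin{proof}
If $F$ is lacunary, then $\sum_{d\le y}d|c_d|\le Cy$ for some $C$ and all $y>0$. Hence
\[
\sum_{n\le x}\sigma_n^2\le\sum_{d,e\le x}\frac{x\,de\,|c_dc_e|}{\lcm(d,e)}\le 2x\sum_{e\le x}|c_e|\sum_{d\le e}d|c_d|\le2C^2x^2.
\]
Conversely, suppose that $\sum_{n\le x}\sigma_n^2\le Ax^2$ for all $x>0$. Partial summation gives $\sum_{d\le y}\sigma_d^2d^{-3/2}\le4Ay^{1/2}$. Fix a positive integer $J\ge32A$. By the Cauchy--Schwarz inequality,
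\[
\Big(\sum_{j\mid n,\ j>J}|\sigma_{n/j}|\Big)^2\le\Big(\sum_{j>J}j^{-3/2}\Big)\Big(\sum_{d\le n/J}\sigma_d^2\,(n/d)^{3/2}\Big)\le\frac{8An^2}{J}\le\frac{n^2}{4}.
\]
So the terms with $j>J$ contribute at most $n/2$ to the M\"obius inversion formula $nc_n=\sum_{j\mid n}\mu(j)\sigma_{n/j}$. A nonzero integer $c$ satisfies $|c|\le2(|c|-\frac12)$, and therefore
\begin{equation} \label{eqn:c-bound}
|c_n|\le\frac2n\sum_{j\mid n,\ j\le J}|\sigma_{n/j}|
\end{equation}
for all $n$. It follows that
\[
\sum_{x<n\le2x}|c_n|\le\sum_{x<n\le2x}c_n^2\le\frac{4J}{x^2}\sum_{j\le J}\ \sum_{d\le2x/j}\sigma_d^2\le16AJ\sum_{j\ge1}\frac1{j^2},
\]
so $F$ is lacunary.

If $F$ is a finite product, then $\sigma_n$ is bounded. If $\sum_n\sigma_n^2/n^2$ converges, then its value can be taken as $A$ above, and $\sigma_n/n\to0$. By (\ref{eqn:c-bound}) the integers $c_n$ tend to $0$, so $F$ is a finite product.
\end{proof}

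We can now assemble the first main result.

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main-1}.}
Part (iii) is contained in Proposition \ref{pro:kernel}.

(i) If $\Phi$ and $\Phi^{-1}$ are subexponential, then Proposition \ref{pro:kernel} gives the factorization. The coefficients of $F$ and $1/F$ are the coefficients of the $s_{(n)}$ in $\Phi$ and $\Phi^{-1}$, so both series converge in the unit disc. Conversely, if $F$ is holomorphic without zeros in the disc, then $\sum_n\sigma_nz^n=zF'/F$ converges there. Hence (\ref{eqn:norm}) is finite for all $t<1$, both for $\Phi$ and for $\Phi^{-1}$.

(ii) By (i) we may assume that $\Phi=\Pi_F$ or $\Phi=K\Pi_F$. In the first case,
\[
\log N(\Phi^{\pm1},t)=\sum_{n\ge1}\frac{\sigma_n^2}{n}e^{-n\tau}.
\]
If this is $O(1/\tau)$, then taking $\tau=1/x$ gives $\sum_{n\le x}\sigma_n^2=O(x^2)$. The reverse implication follows by summing over dyadic ranges of $n$. Now apply (\ref{eqn:moderate}) and Lemma \ref{lem:lacunary}.

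In the second case, (\ref{eqn:norm}) gives
\[
\log N(\Phi,t)+\log N(\Phi^{-1},t)=\sum_{n\ge1}\log\frac1{1-t^{2n}}+\sum_{n\ge1}\frac{\alpha_n^2}{n\sinh n\tau}.
\]
Both terms on the left are nonnegative, and the first sum on the right is $O(1/\tau)$. Moreover, $\tau/\sinh n\tau$ increases to $1/n$ as $\tau\to0$. So $\Phi$ and $\Phi^{-1}$ are both moderate if and only if $\sum_n\alpha_n^2/n^2<\infty$. Since $|\alpha_n-\sigma_n|\le1$, Lemma \ref{lem:lacunary} shows that this holds exactly when $F$ is a finite product.
\qed

\section{Proof of Theorem \ref{thm:main-2}}

For a bounded series, $N(\Phi,t)$ is at most a constant times the generating function of all partitions. This section compares the two as $t\to1$. The comparison is sharp, since they coincide for the Littlewood product $\sum_{\lambda}s_{\lambda}$.

\smallskip
Let $\PP(t)=\prod_{n\ge1}(1-t^n)^{-1}$. The transformation law of the Dedekind eta function \cite[Chapter~3]{Apostol} gives
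\begin{equation} \label{eqn:eta}
\log\PP(t)=\sum_{j\ge1}\frac{t^j}{j(1-t^j)}=\frac{\pi^2}{6\tau}+\frac12\log\tau+O(1)\qquad(\tau\to0).
\end{equation}
Every bounded $\Phi$ satisfies
\begin{equation} \label{eqn:compare}
\log N(\Phi,t)\le\log\PP(t)+O(1).
\end{equation}

\begin{lem} \label{lem:energy} If $\Phi=K\Pi_F$ is bounded, then
\[
\sum_{n:\ \beta_n=1}\frac{\alpha_n^2}{n^2}\le\frac{\pi^2}{8}.
\]
\end{lem}

\begin{proof}
By (\ref{eqn:norm}),
\[
\tau\log N(\Phi,t)\ge\frac{\tau}{2}\log\PP(t^2)+\sum_{n:\ \beta_n=1}\frac{\alpha_n^2}{n}\cdot\frac{\tau}{e^{n\tau}-1}.
\]
As $\tau\to0$, the first term on the right tends to $\pi^2/24$, and $\tau/(e^{n\tau}-1)$ increases to $1/n$. By (\ref{eqn:eta}) and (\ref{eqn:compare}), the left side is at most $\pi^2/6+o(1)$.
\end{proof}

The sum in Lemma \ref{lem:energy} is a value of a quadratic form that goes back to Franel \cite{Franel}. Let $\theta(k)=\prod_{\ell\mid k}(1-\ell^{-2})$, the product being over primes. For a finitely supported real sequence $\gamma=(\gamma_1,\gamma_2,\dots)$, define
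\begin{equation} \label{eqn:Q}
Q(\gamma):=\sum_{k\ge1}\theta(k)\Big(\gamma_k+\frac{\gamma_{2k}}{2}+\frac{\gamma_{3k}}{3}+\cdots\Big)^2.
\end{equation}
By Euler's product and the inequality $\pi^2<10$,
\begin{equation} \label{eqn:theta}
\theta(k)>\frac6{\pi^2}>\frac35\quad\mbox{for all $k$},\qquad \theta(k)>\frac8{\pi^2}>\frac45\quad\mbox{for odd $k$}.
\end{equation}

\begin{lem} \label{lem:Franel} Let $y_n=\sum_{d\mid n}d\gamma_d$. Then $\sum_{n\ge1}y_n^2/n^2=\frac{\pi^2}{6}Q(\gamma)$. If $\gamma$ is supported on odd indices, then $\sum_{n\ \mathrm{odd}}y_n^2/n^2=\frac{\pi^2}{8}Q(\gamma)$.
\end{lem}

\begin{proof}
Expanding the square, we have
\[
\sum_{n\ge1}\frac{y_n^2}{n^2}=\sum_{d,e}\frac{de\,\gamma_d\gamma_e}{\lcm(d,e)^2}\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}{6}\sum_{d,e}\frac{\gamma_d\gamma_e}{de}\gcd(d,e)^2.
\]
The last sum equals $Q(\gamma)$, by Jordan's identity $g^2=\sum_{k\mid g}k^2\theta(k)$. For the second assertion, let $j$ run over the odd integers only.
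\end{proof}

We treat the two values of $\varepsilon$ separately.

\begin{pro} \label{pro:plus} If $\Phi=\Pi_F\prod_{i<j}(1-x_ix_j)^{-1}$ is bounded and $F$ is a finite product, then $1/F$ is one of $1$, $1-z$, $1+z$ and $1-z^2$.
\end{pro}

\begin{proof}
Here $\beta_n=1$ for all $n$. By (\ref{eqn:alpha}), $\alpha_n=\sum_{d\mid n}d\gamma_d$, where $\gamma_2=c_2-\frac12$ and $\gamma_d=c_d$ for $d\ne2$. Lemmas \ref{lem:energy} and \ref{lem:Franel} give $Q(\gamma)\le\frac34$. Let $n$ be the largest index with $\gamma_n\ne0$. Since $\gamma_2\ne0$, we have $n\ge2$.

Suppose that $n\ge3$. Then $\gamma_n$ is an integer and $\theta(n)\gamma_n^2\le\frac34$. By (\ref{eqn:theta}), $n$ is even and $\gamma_n=\pm1$. We rule out $n\ge6$ and $n=4$ in turn.

Case 1. If $n\ge6$, then $\gamma_{n/2}$ is an integer, so $|\gamma_{n/2}+\gamma_n/2|\ge\frac12$. The terms $k=n$ and $k=n/2$ of (\ref{eqn:Q}) give $Q(\gamma)>\frac35(1+\frac14)=\frac34$, a contradiction.

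Case 2. If $n=4$, then the term $k=4$ of (\ref{eqn:Q}) equals $\frac34$, and all other terms must vanish. Hence $\gamma=\pm(0,-\frac12,0,1,0,\dots)$. In both cases $\alpha_j=0$ for odd $j$. So the two series are exchanged by the involution $\omega$, which sends $p_j$ to $(-1)^{j-1}p_j$ and $s_{\lambda}$ to $s_{\lambda^{\trans}}$, and it is enough to exclude the plus sign. There $F=(1-z^4)^{-1}$. The coefficient of $s_{(m,m)}$ in $\Phi$ is the coefficient of $x^{m+1}y^m$ in
\[
\frac{x-y}{(1-xy)(1-x^4)(1-y^4)},
\]
namely $\lfloor m/4\rfloor+1$. This contradicts boundedness.

Thus $n=2$, and $Q(\gamma)=(\gamma_1+\gamma_2/2)^2+\frac34\gamma_2^2\le\frac34$. The solutions with $\gamma_1\in\ZZ$ and $\gamma_2\in\frac12+\ZZ$ are
\[
(\gamma_1,\gamma_2)=(0,-\tfrac12),\quad(1,-\tfrac12),\quad(-1,\tfrac12),\quad(0,\tfrac12).
\]
They correspond to the four listed values of $1/F$, in that order.
\end{proof}

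For $\varepsilon=-1$, infinitely many series satisfy Lemma \ref{lem:energy} with equality. They are excluded by the logarithmic term in (\ref{eqn:eta}).

\begin{pro} \label{pro:minus} If $\Phi=\Pi_F\prod_{i<j}(1+x_ix_j)$ is bounded and $F$ is a finite product, then $c_d=0$ for every odd $d$.
\end{pro}

\begin{proof}
Here $\beta_j=1$ for odd $j$ and $\beta_j=-1$ for even $j$. Put $\gamma_d=c_d\,\chi(d\mbox{ is odd})$, so that $\alpha_j=\sum_{d\mid j}d\gamma_d$ for odd $j$. Lemmas \ref{lem:energy} and \ref{lem:Franel} give $Q(\gamma)\le1$.

Suppose that $\gamma\ne0$, and let $n$ be the largest index with $\gamma_n\ne0$. By (\ref{eqn:theta}), $\gamma_n=\pm1$. If there are other such indices, let $k$ be the largest of them. The $k$th bracket in (\ref{eqn:Q}) is $\gamma_k+\chi(k\mid n)k\gamma_n/n$. Its absolute value is at least $\frac23$, because $n$ is odd. Then $Q(\gamma)>\frac45(1+\frac49)>1$, which is impossible. So $n$ is the only odd index with $c_n\ne0$.

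Consequently $\alpha_j=\pm n\chi(n\mid j)$ for odd $j$. By (\ref{eqn:eta}),
\[
\sum_{j\ \mathrm{odd}}\frac{\alpha_j^2t^j}{j(1-t^j)}=n\Big(\log\PP(t^n)-\frac12\log\PP(t^{2n})\Big)=\frac{\pi^2}{8\tau}+\frac n4\log\tau+O(1).
\]

For the even indices, (\ref{eqn:alpha}) and the identity $e\chi(e\mid j)=\sum_{\zeta^e=1}\zeta^j$ give
\[
\alpha_{2j}=(-1)^j+c_n\sum_{\zeta^n=1}\zeta^j+2\sum_{e\ge1}c_{2e}\sum_{\zeta^e=1}\zeta^j.
\]
This is a finite integer combination of the sequences $(\zeta^j)_{j\ge1}$, with $\zeta$ a root of unity. Each of the $n$ roots of $\zeta^n=1$ has an odd coefficient. By Parseval's identity, the periodic sequence $(\alpha_{2j}^2)_{j\ge1}$ has mean value at least $n$. Hence
\[
\sum_{j\ge1}\frac{\alpha_{2j}^2t^{2j}}{2j(1+t^{2j})}\ge\frac14\sum_{j\ge1}\frac{\alpha_{2j}^2t^{2j}}{j}\ge-\frac n4\log\tau+O(1).
\]

The remaining terms of (\ref{eqn:norm}) add up to $\frac12\log\PP(t^2)=\frac{\pi^2}{24\tau}+\frac14\log\tau+O(1)$. Altogether,
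\[
\log N(\Phi,t)\ge\frac{\pi^2}{6\tau}+\frac14\log\tau+O(1)=\log\PP(t)+\frac14\log\frac1{\tau}+O(1).
\]
This contradicts (\ref{eqn:compare}) as $\tau\to0$.
\end{proof}

\begin{exa} {\rm
The series $\Phi=\prod_i(1-x_i)\prod_{i<j}(1+x_ix_j)$ has $-s_{(2,1)}-2s_{(1,1,1)}$ as its component of degree $3$, and it is unbounded by Proposition \ref{pro:minus}. Its reciprocal is the product of $\sum_m h_m$ with $\sum_{\nu}(-1)^{|\nu|/2}s_{\nu}$, where $\nu$ runs over the partitions with even columns. Every partition arises from exactly one such $\nu$ by adding a horizontal strip, so $\Phi^{-1}$ is signed multiplicity free. Thus Theorem \ref{thm:main-2} needs its hypothesis on both series.
}
\end{exa}

The second main result now follows.

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main-2}.}
Bounded series are moderate, so Theorem \ref{thm:main-1}(ii) applies. Suppose first that $\Phi=K\Pi_F$ with $F$ a finite product. We are free to replace $\Phi$ by $\Phi^{-1}$.

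If $\varepsilon=1$, we may assume that $\delta=1$. By Proposition \ref{pro:plus}, $\Phi^{-1}$ is one of the four products in (\ref{eqn:six}) that contain the factors $1-x_ix_j$.

If $\varepsilon=-1$, we may assume that $\delta=-1$. By Proposition \ref{pro:minus}, $F$ is a series in $z^2$, so $\Phi$ has components of even degree only. The substitution $x_i\mapsto\sqrt{-1}\,x_i$ multiplies the coefficient of $s_{\lambda}$ in $\Phi^{\pm1}$ by $(-1)^{|\lambda|/2}$, and it changes $\varepsilon$ to $1$. By the previous paragraph, it takes $\Phi$ to $\prod_{i<j}(1-x_ix_j)$ or to $\prod_{i\le j}(1-x_ix_j)$. Hence $\Phi$ is one of the other two products in (\ref{eqn:six}).

Suppose next that $\Phi=\Pi_F$ with $F$ a lacunary product. The coefficients of $F$ and of $1/F$ are Schur coefficients of $\Phi^{\pm1}$, so they take finitely many values. By Szeg\H{o}'s theorem \cite{Szego}, a power series with this property either has eventually periodic coefficients or has the unit circle as a natural boundary. If $F$ has a natural boundary, then it is not a finite product, and (iii) holds. Otherwise $F$ is rational, and both $F$ and $1/F$ have eventually periodic coefficients. Each of them is then a polynomial divided by some $1-z^n$, and (ii) holds. The three cases are clearly disjoint.

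For the converse, case (i) is Theorem \ref{thm:Littlewood}. In case (ii), write
\[
F=\prod_{j=1}^{n}(1-\eta_jz)\Big/\prod_{i=1}^{m}(1-\xi_iz),
\]
where the $\xi_i$ and $\eta_j$ are distinct roots of unity. Put $\xi_i=0$ for $i>m$ and $\eta_j=0$ for $j>n$. The Sergeev--Pragacz formula \cite[I.3, Example~24]{Mac} states that
\[
s_{\lambda}(F)=\frac{1}{\Delta(\xi)\Delta(\eta)}\sum_{w\in S_m\times S_n}\sgn(w)\,w\Big(\prod_{i\le m}\xi_i^{m-i}\prod_{j\le n}\eta_j^{n-j}\prod_{(i,j)\in\lambda}(\xi_i-\eta_j)\Big),
\]
where $\Delta$ denotes the Vandermonde product. A factor $\xi_i-\eta_j$ has modulus at most $2$ if $i\le m$ and $j\le n$, and at most $1$ otherwise. Hence $|s_{\lambda}(F)|\le2^{mn}m!\,n!/|\Delta(\xi)\Delta(\eta)|$ for all $\lambda$. By (\ref{eqn:dual}), the reciprocal is bounded too.
\qed

\section{Proof of Theorem \ref{thm:main-3}}

Part (i) comes from comparing the Jacobi--Trudi matrix with the incidence matrix of a directed graph. Total unimodularity plays a similar role in \cite{Grinberg,HI}. Part (ii) comes from iterating a symmetry between complementary divisors of $1-z^n$.

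\smallskip
Let $F$ be as in Theorem \ref{thm:main-3}(i). Let $V\cong\ZZ^r$ be the group of functions $\varphi:\{0,\dots,r\}\to\ZZ$ with $\varphi(0)=0$. We extend each $\varphi$ to $\ZZ$ by $\varphi(i)=\varphi(v(i))$.

\begin{lem} \label{lem:potential} There is an injective linear map $\varphi\mapsto P_{\varphi}$ from $V$ to the integer polynomials of degree less than $r$ such that
\begin{equation} \label{eqn:potential}
\sum_{j\ge0}\big(\varphi(j+b)-\varphi(j+b-mb)\big)z^j=P_{\varphi}F.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $v$, we have $\varphi(i+b)=\varphi(i)$ for $i<0$, and $\varphi(i+a)=\varphi(i)$ for $i\ge r-a+1$. Put $d_j=\varphi(j+b)-\varphi(j)$, which vanishes for $j<0$, and define
\[
P_{\varphi}=(1+z+\cdots+z^{a-1})\sum_{j\ge0}d_jz^j.
\]
For $n\ge r$, the coefficient $d_{n-a+1}+\cdots+d_n$ of $z^n$ is the difference of two sums of $\varphi$ over $a$ consecutive integers, all at least $r-a+1$. So this coefficient is $0$, and $\deg P_{\varphi}<r$. Equation (\ref{eqn:potential}) follows from
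\[
\varphi(j+b)-\varphi(j+b-mb)=d_j+d_{j-b}+\cdots+d_{j-(m-1)b}.
\]
If $P_{\varphi}=0$, then $\varphi$ has period $b$ on $\ZZ$ and period $a$ on a half-line. Since $\gcd(a,b)=1$, it is constant, and hence zero.
\end{proof}

\begin{exa} {\rm
Let $a=3$ and $b=m=r=2$, so that $F=1-z+z^2-z^4+z^5-\cdots$. The edges labelled $0,1,2,3$ are $0\to2$, $1\to0$, $0\to1$ and $1\to2$. The tree $T_{\varnothing}$ has the edges $1,0$ and sign $-1$. The tree $T_{(2,1)}$ has the edges $3,1$ and sign $1$. The graph $T_{(1,1)}$ has the edges $2,1$, which form a cycle. This agrees with $s_{(2,1)}(F)=f_2f_1-f_3=-1$ and $s_{(1,1)}(F)=f_1^2-f_2=0$.
}
\end{exa}

\begin{lem} \label{lem:complement} Let $f,g\in1+z\ZZ[z]$ satisfy $fg=1-z^n$. Then every nonzero $s_{\lambda}(f)$ equals $\pm s_{\nu}(g)$ for some partition $\nu$.
\end{lem}

\begin{proof}
By (\ref{eqn:dual}) we may consider $s_{\lambda}(1/f)$ instead. Write $f=\prod_{i=1}^{r}(1-\xi_iz)$ with distinct $n$th roots of unity $\xi_i$. Then $s_{\lambda}(1/f)$ is the Schur polynomial $s_{\lambda}(\xi_1,\dots,\xi_r)$. It vanishes if $\ell(\lambda)>r$, and otherwise equals $\det\big[\xi_j^{\lambda_i+r-i}\big]/\Delta(\xi)$. Reduce the exponents modulo $n$ and sort them. The result is $0$ or $\pm s_{\nu}(1/f)$, where $\ell(\nu)\le r$ and $\nu_1+r-1<n$. The determinant (\ref{eqn:Pi}) for such a $\nu$ involves only coefficients of degree less than $n$. Since $1/f\equiv g\pmod{z^n}$, we have $s_{\nu}(1/f)=s_{\nu}(g)$.
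\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main-3}.}
(i) Let $I$ be the incidence matrix with rows indexed by the vertices $1,\dots,r$ and columns indexed by the edges $j\ge0$. Each column is the indicator vector of the head minus that of the tail. Let $H$ be the matrix whose $k$th row lists the coefficients of $z^{r-k}F$, for $1\le k\le r$. Applying Lemma \ref{lem:potential} to the indicator functions of the vertices, we get $I=UH$ for a nonsingular $r\times r$ matrix $U$.

Take the columns $\lambda_i+r-i$ for $i=1,\dots,r$, in this order. The corresponding minor of $H$ is $s_{\lambda}(F)$. If $T_{\lambda}$ is not a tree, then it contains a cycle or a loop, and the minor of $I$ vanishes. If $T_{\lambda}$ is a tree, then the expansion of this minor has a single nonzero term, which matches each edge with its endpoint farther from $0$. In either case the minor of $I$ is $\sgn(T_{\lambda})$. Thus
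\[
\sgn(T_{\lambda})=\det U\cdot s_{\lambda}(F).
\]
Taking $\lambda=\varnothing$ shows that $\sgn(T_{\varnothing})=\det U$. This number is nonzero and hence equals $\pm1$, which gives the formula.

(ii) Put $g_0=g$ and $g_i=(1-z^{n_i})/g_{i-1}$ for $i\ge1$. By induction, $g_i$ is an integer polynomial with constant term $1$ dividing $1-z^{n_i}$, and hence dividing $1-z^{n_{i+1}}$. By Lemma \ref{lem:complement}, every nonzero $s_{\lambda}(g_i)$ equals $\pm s_{\nu}(g)$ for some $\nu$. The polynomials $g_{2i}$ are partial products of $F$, so $s_{\lambda}(F)=s_{\lambda}(g_{2i})$ for large $i$. Thus every nonzero coefficient of $\Pi_F$ is, up to sign, a coefficient of $\Pi_g$. The series $\Pi_g$ is bounded by Theorem \ref{thm:main-2}, and both assertions follow.
\qed

\section{Concluding remarks} \label{sec:remarks}

Theorem \ref{thm:main-2} is a complete classification except in case (iii), where our condition is only necessary. We do not know whether every bounded series in that case has, up to inversion, the form given in Theorem \ref{thm:main-3}(ii), with the binomials $1-z^{n_i}$ replaced by binomials $1\pm z^{n_i}$ each dividing the next. Nor have we determined which of the series in case (ii) are signed multiplicity free. By Theorem \ref{thm:main-1}(ii), every lacunary product is moderate, so these questions need finer information than the order of magnitude of $\log N(\Phi,t)$.

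The method also applies to series $\sum a_{\lambda,\mu}s_{\lambda}(x)s_{\mu}(y)$ in two sets of variables. The proof of Lemma \ref{lem:Gaussian} is unchanged, with $B$ now a $2\times2$ block matrix. Apply the argument of Proposition \ref{pro:kernel} to the block coupling $x$ with $y$. It shows that this block is either zero or diagonal with entries $\delta\varepsilon^n$, and in the latter case the two diagonal blocks vanish. So the only possible couplings are the Cauchy kernels $\prod_{i,j}(1-\varepsilon x_iy_j)^{-\delta}$. It would be interesting to find the analogue of Theorem \ref{thm:main-2} in this setting.

\begin{thebibliography}{99}

\bibitem{Apostol} T.M. Apostol, Modular functions and Dirichlet series in number theory, second ed., Springer, New York, 1990.

\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Comm. Pure Appl. Math. 14 (1961), 187--214.

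\bibitem{CCEFY} Y.-J. Cheng, M.-C. Chou, S.-P. Eu, T.-S. Fu, J.-C. Yao, On signed multiplicities of Schur expansions surrounding Petrie symmetric functions, {\tt arXiv:2206.14023}, 2022.

\bibitem{Franel} J. Franel, Les suites de Farey et le probl\`eme des nombres premiers, Nachr. Ges. Wiss. G\"ottingen (1924), 198--201.

\bibitem{Friedman} B. Friedman, Two theorems on schlicht functions, Duke Math. J. 13 (1946), 171--177.

\bibitem{FM} H. Fu, Z. Mei, Truncated homogeneous symmetric functions, Lin. Multilin. Algebra 70(3) (2022), 438--448.

\bibitem{Grinberg} D. Grinberg, Petrie symmetric functions, Algebr. Comb. 5 (2022), 947--1013; {\tt arXiv:2004.11194}.

\bibitem{HI} M. Hidaka, M. Itoh, The Schur polynomials in all primitive $n$th roots of unity, {\tt arXiv:2403.10817}, 2024.

\bibitem{Hudson} R.L. Hudson, When is the Wigner quasi-probability density non-negative?, Rep. Math. Phys. 6 (1974), 249--252.

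\bibitem{JJL} E.Y. Jin, N. Jing, N. Liu, On a Pieri-like rule for the Petrie symmetric functions, {\tt arXiv:2406.00581}, 2024.

\bibitem{JL1} N. Jing, N. Liu, A skew Murnaghan--Nakayama rule for Hopf dual pairs, {\tt arXiv:2606.15138}, 2026.

\bibitem{JL2} N. Jing, N. Liu, Modular Schur functions and Macdonald characters, {\tt arXiv:2611.31879}, 2026.

\bibitem{KWY} R.C. King, B.G. Wybourne, M. Yang, Slinkies and the $S$-function content of certain generating functions, J. Phys. A 22 (1989), 4519--4535.

\bibitem{LP} A. Lascoux, P. Pragacz, $S$-function series, J. Phys. A 21 (1988), 4105--4114.

\bibitem{Littlewood} D.E. Littlewood, The theory of group characters and matrix representations of groups, second ed., Oxford University Press, 1950.

\bibitem{Mac} I.G. Macdonald, Symmetric functions and Hall polynomials, second ed., Oxford University Press, 1995.

\bibitem{Szego} G. Szeg\H{o}, \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten, Sitzungsber. Preuss. Akad. Wiss. (1922), 88--91.

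\bibitem{Walker} G. Walker, Modular Schur functions, Trans. Amer. Math. Soc. 346(2) (1994), 569--604.

\bibitem{WEKS} S. Wu, S.-P. Eu, K.-H. Ku, Y.-S. Shih, Combinatorial proofs of Petrie Pieri rule and plethystic Pieri rule, {\tt arXiv:2509.16872}, 2025.

\bibitem{YW} M. Yang, B.G. Wybourne, New $S$-function series and non-compact Lie groups, J. Phys. A 19 (1986), 3513--3525.

\end{thebibliography}
\end{document}
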